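\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ex}{{\cal E}}
\newcommand{\ct}{{\cal T}}
\numberwithin{equation}{section}

\begin{document}

\title{Solvability of Quadratic Backward Stochastic Differential Equations
with Unbounded Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar quadratic BSDE driven by continuous martingales, with
a bounded terminal value and unbounded random coefficients. No convexity
is assumed. For an increasing bound on the quadratic coefficient we give a
necessary and sufficient condition for unique solvability. When it fails,
we find the exact size of solutions at which uniqueness is lost. For
example, the equation $dY_t=-g_t|Z_t|^2dt+Z_t^*dW_t$ has exactly one bounded
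solution for all $|g_t|\le\log(e+|W_t|)$ and all $|Y_T|\le R$ if and only
if $R\le1$.

\bigskip
\noindent{\bf Key words and phrases}: Backward Stochastic Differential
Equation, stochastic quadratic growth, comparison theorem, strict local
martingale.

\noindent{\bf Mathematics Subject Classification (2020)}: 60H10, 60G44,
60H30.
\end{abstract}

\section{Introduction}

In this paper we determine how large the coefficients of a quadratic
Backward Stochastic Differential Equation (BSDE) may be if the equation is
to have a unique bounded solution. Lipschitz BSDEs were solved by Pardoux
and Peng \cite{PP}, and quadratic ones with bounded data by Kobylanski
\cite{Kob}. For equations driven by continuous martingales, existence and
uniqueness were proved by Tevzadze \cite{T} and Morlais \cite{Mor}. In
Theorem 1 of \cite{T} the coefficient $\theta$ of the quadratic terms is a
constant, and the time integral $A_T$ of the lower order coefficients is
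bounded. Uniqueness then follows from a BMO argument, as in Hu, Imkeller
and M\"uller \cite{HIM}. Lionnet \cite{Lio} extended this argument to allow
a BMO process in the Lipschitz constant with respect to $z$.

For unbounded data, uniqueness was obtained by Briand and Hu \cite{BH2}
and by Mocha and Westray \cite{MW} for convex generators, and by Fan, Hu
and Tang \cite{FHT} for certain perturbations of them. In all these works
$\theta$ is constant. Unbounded random coefficients have been treated for
linear growth in $z$, see \cite{ZLHF}, and recently for sub-quadratic
growth by Ji and Fan \cite{JF}, who point out that their a priori estimate
does not extend to the quadratic case. Essaky and Hassani \cite{EH} proved
the existence of a maximal solution in the Brownian setting when $\theta$
is any continuous process. We know of no uniqueness criterion for such
equations.

We associate with an increasing process $\theta$ and with $A$ a number
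$R_*\in[0,\infty]$. The existence and uniqueness theorem of \cite{T} remains
true if and only if $R_*=\infty$. If $R_*$ is finite, it is the exact
threshold: for generators with $|f_{zz}|\le2\theta$, a solution of norm less
than $R_*$ is unique, while for each $R>R_*$ some equation has two solutions
bounded by $R$. These statements hold on every given continuous
filtration. For monotone functions of the modulus of a Brownian motion the
threshold is given by an integral test. We also show that existence fails
if $\theta$ is not essentially bounded along almost every path.

The existence part is a martingale version of a result of \cite{EH}. It
uses \cite{T} and a localization as in \cite{BH1}, \cite{EH}. The main new
results concern uniqueness. The idea of combining an exponential change of
variable with a high power of the difference of two solutions goes back to
Barles and Murat \cite{BM} and to \cite{Kob}; here the power is a random
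process. Our counterexample is built from a strict local martingale. Such
martingales were used by Xing \cite{X} and by Frei, Mocha and Westray
\cite{FMW} to produce additional unbounded solutions, whereas both of our
solutions are bounded. For superquadratic generators, failure of existence
and of uniqueness of bounded solutions was found by Delbaen, Hu and Bao
\cite{DHB}.

Section 2 contains the assumptions and the main statements, and Section 3
the basic estimate. Existence is studied in Section 4 and comparison in
Section 5. In Section 6 we construct two solutions above the threshold, and
in Section 7 we compute the threshold.

\section{Definitions, assumptions and main results}

Let $(\Omega,{\cal F},({\cal F}_t),P)$ satisfy the usual conditions, and
suppose that all local martingales are continuous. The horizon $T<\infty$
is a stopping time, at which all processes are stopped. We consider the
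scalar equation
\begin{equation}\label{eq}
dY_t=-f(t,Y_t,\sigma_t^*Z_t)dK_t-g_td\la N\ra_t+Z_t^*dM_t+dN_t,\qquad
Y_T=\xi,
\end{equation}
where
\begin{itemize}
\item $M$ is an $\mathbb R^n$-valued local martingale and
$\la M\ra=\int\sigma\sigma^*dK$, with $K$ continuous, adapted and
nondecreasing, $K_0=0$, and $\sigma$ predictable and invertible,
\item $g$ and $f(\cdot,y,z)$ are predictable, and
$\xi\in L^\infty({\cal F}_T)$.
\end{itemize}
In a {\it bounded solution} $(Y,Z,N)$ the process $Y$ is adapted and bounded,
$Z$ is predictable with $\int_0^T|\sigma^*Z|^2dK<\infty$ a.s., and $N$ is a
local martingale orthogonal to $M$ with $N_0=0$. We write $m=Z\cdot M+N$,
so that $d\la m\ra=|\sigma^*Z|^2dK+d\la N\ra$. Since $Y$ determines $Z$ and
$N$, we also call $Y$ a solution.

An {\it increasing process} is finite, adapted, nondecreasing and left
continuous, with a constant initial value. A {\it subsolution}
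({\it supersolution}) is a bounded process that satisfies the differential
equation in (\ref{eq}) with an additional term $dJ$ (respectively $-dJ$) on
the right, where $J$ is increasing.

The size of the generator is measured by predictable processes $r\ge0$ and
$\theta\ge1$. We suppose that
$$A_t=\int_0^tr_s^2dK_s$$
is finite and, unless stated otherwise, that $\theta$ is increasing. No
integrability of $A_T$ or $\theta_T$ is required. We use the following
conditions.
\begin{itemize}
\item[C1)] For some constant $C$ we have $|f(t,0,0)|\le Cr_t^2$,
$|g_t|\le C\theta_t$ and
$$|f(t,y,z)-f(t,y',z')|\le Cr_t^2|y-y'|
+C(r_t+\theta_t|z|+\theta_t|z'|)|z-z'|.$$
\item[C2)] There are $R_0>0$ and a predictable $k\ge0$ with
$\int_0^Tk\,dK\in L^\infty$ such that $yf(t,y,0)\le k_ty^2$ for $|y|\ge R_0$.
\end{itemize}
For statements with exact constants we normalize $\theta$ by
\begin{itemize}
\item[C3)] $|g_t|\le\theta_t$, $f$ is differentiable in $z$, and
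$|f_z(t,y,z)-f_z(t,y,z')|\le2\theta_t|z-z'|$.
\end{itemize}

Let $\ct$ be the set of stopping times $\tau\le T$ with
$\theta_\tau+A_\tau\in L^\infty$. For $c>0$ put
$$\Phi^c_t=e^{2c\theta_t}(1+A_t)$$
and consider the condition
\begin{equation}\label{N}
\inf_{\tau\in\ct}E\big(e^{\lambda\Phi^c_\tau};\ \tau<T\big)=0
\qquad\text{for every }\lambda>0.
\end{equation}
We define $R_*$ as the supremum of those $c>0$ for which (\ref{N}) holds,
with $\sup\emptyset=0$. Thus (\ref{N}) holds for $c<R_*$ and fails for
$c>R_*$.

Our main result is

\medskip
{\bf Theorem 1.} {\it
\begin{itemize}
\item[a)] Under C1) and C2), equation (\ref{eq}) has a bounded solution for
every $\xi\in L^\infty$.
\item[b)] The bounded solution is unique for all such $(f,g,\xi)$ if and only
if $R_*=\infty$.
\item[c)] Under C1) and C3), a solution with $\|Y\|_\infty<R_*$ is the only
bounded solution of (\ref{eq}). If $A_T$ is bounded, there is also at most
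one bounded solution with $\|Y\|_\infty\le R_*$.
\item[d)] For every $R>R_*$ there is an equation satisfying C1)--C3) that
has two different solutions bounded by $R$. If $A_T$ is bounded, one can
take $f(t,y,z)=g_t|z|^2$.
\end{itemize}}

{\bf Corollary 1.} {\it Let $A_T$ be bounded and $R>0$. Equation (\ref{eq})
has a unique bounded solution for all $\|\xi\|_\infty\le R$ and all $(f,g)$
satisfying C1), C3) and $f(t,y,0)=0$ if and only if $R\le R_*$.}

\medskip
In the next theorem the process $\theta$ need not be increasing.

\medskip
{\bf Theorem 2.} {\it Let the filtration be generated by a Brownian motion
$M=W$, let $K_t=t$, $\sigma=I$, and let $T>0$ be constant. Let
$\theta_t=\Theta(|W_t|)$ and $r_t=\varrho(|W_t|)$, where
$\Theta,\varrho\ge1$ are continuous nondecreasing functions. Then Theorem 1
and Corollary 1 hold with $R_*$ replaced by
$$R_W=\sup\Big\{c>0:\ \int_0^\infty\frac{e^{-c\Theta(x)}}{\varrho(x)}\,dx
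=\infty\Big\}.$$}

For $\Theta(x)=\log(e+x)$ and $\varrho=1$ we get $R_W=1$, which is the
example in the abstract. We have $R_W=\infty$ if $\Theta(x)=o(\log x)$ and
$\varrho(x)=(1+x)^\alpha$ with $0\le\alpha<1$, and also if $\Theta$ is bounded
and $\varrho(x)=(e+x)\log(e+x)$. The best bound for $R_*$ in terms of the law
of $\theta_T$, for bounded $A_T$, is given in Proposition 4.

\medskip
{\bf Remark 1.} The assumptions of \cite[Theorem 1]{T} imply C1)--C3) with
constant $\theta$ and bounded $A_T$; one takes for our $r^2$ the process
$r+r^2+|f(\cdot,0,0)|$ in the notation of \cite{T}. Then $T\in\ct$ and
$R_*=\infty$. We shall use the following special case of that theorem.

{\it Suppose that $K_T$, $g$, $\xi$ and $f(\cdot,0,0)$ are bounded,
$\sigma=I$, and $f$ is of class $C^2$ in $(y,z)$ with $f_y$, $f_z/(1+|z|)$ and
all second derivatives bounded. Then (\ref{eq}) has a bounded solution.}

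\medskip
{\bf Remark 2.} One may add to (\ref{eq}) a linear term $-d\la m,\Gamma\ra$,
where $\Gamma$ is any local martingale with $\Gamma_0=0$. If $\ex(\Gamma)$ is
not a uniformly integrable martingale, then
$1-E(\ex_T(\Gamma)|{\cal F}_t)/\ex_t(\Gamma)$ is a nonzero bounded solution
for $f=g=\xi=0$. Otherwise Girsanov's theorem removes the new term, and
Theorem 1 holds with $R_*$ computed under $\ex_T(\Gamma)dP$. For
$\Gamma\in{\rm BMO}$ this does not change $R_*$, by H\"older's inequality and
the reverse H\"older inequality \cite{Kaz}.

\medskip
{\bf Remark 3.} For a general non-monotone $\theta$, Theorem 1 can be applied
to an increasing majorant. This gives a sufficient condition for uniqueness,
which we do not claim to be necessary. We do not decide the case
$\|Y\|_\infty=R_*$ when $A_T$ is unbounded. The additional BMO coefficient of
\cite{Lio} is treated here only when it enters linearly, as in Remark 2.

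\section{The basic estimate}

We shall apply It\^o's formula to processes $F(a_t,X_t)$, where $F\in C^2$,
$X$ is a continuous semimartingale, $a$ is a vector of increasing processes,
and $F(a,X_t)\ge F(a_t,X_t)$ for $a\ge a_t$. The terms produced by $a$,
including its jumps, then form an increasing process. When we omit them we
say that $a$ is {\it frozen}.

Let $L$ be a local martingale and $S$ a continuous semimartingale. Let
$\delta$ be a bounded process which is the sum of a continuous semimartingale
and an increasing process $J$. Take a continuous increasing process $\mu$
that dominates $A$ and the brackets and finite variation parts of these
continuous semimartingales, and write
$$dA=\rho^2d\mu,\quad d\la S\ra=u^2d\mu,\quad d\la\delta\ra=v^2d\mu,\quad
d\la L\ra=l^2d\mu,$$
with $\rho,u,v,l\ge0$. Denote by $b(X)$ the $\mu$-density of the finite
variation part of $X+\la X,L\ra$. In $b(\delta)$ the process $J$ is omitted.

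\medskip
{\bf Lemma 1.} {\it Suppose that there are constants $\kappa,C>0$, $R\ge0$ and
a predictable process $\Delta\ge0$ such that, on the set $\{\delta>0\}$, we
have $|S|\le R$ and
\begin{equation}\label{hyp}
\begin{gathered}
|b(S)|\le\kappa\theta u^2+C(\rho^2+\theta uv),\\
b(\delta)\ge-C\rho^2\delta-\Delta,\qquad l\le C(\rho+\theta u+\theta v).
\end{gathered}
\end{equation}
Then for $c>\kappa R$ and $\ve>0$ there is $\lambda$ such that
\begin{equation}\label{est}
P(\delta_\nu\ge\ve)\le
E\Big[e^{\lambda\Phi^c_\tau}\Big(\delta_\tau^++\int_0^\tau\Delta\,d\mu\Big)\Big]
\end{equation}
for all $\tau\in\ct$ and all stopping times $\nu\le\tau$. The constant
$\lambda$ depends only on $\kappa,C,R,c,\ve$ and a bound for
$\|\delta\|_\infty$.}

{\it Proof.} Fix $a>\kappa$ such that $\alpha=2(c-aR)>0$, and put
$$\vp(\theta,s)=\eta e^{-2c\theta}\cosh(2a\theta s).$$
For $\theta\ge1$ and $|s|\le R$ we have
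$$\eta e^{-2c\theta}\le\vp\le\eta e^{-\alpha\theta},\quad
|\vp_s|\le2a\theta\vp,\quad\vp_{ss}=4a^2\theta^2\vp,\quad
\vp_\theta\ge-2c\vp.$$
We take $\eta>0$ so small that $2c\eta\le\alpha$ and $\theta^2\vp\le\eta_1$
in this region, where $\eta_1\in(0,1]$ is chosen below. Then
$\vp-e^{-\alpha\theta}$ is nondecreasing in $\theta$ and lies in $[-1,1]$.

On $\{\delta>0\}$ let
$$X=\log(\delta/\ve)+3+\vp(\theta,S)-e^{-\alpha\theta}+\Lambda A,$$
with a constant $\Lambda>0$ also chosen below. Freeze $\theta$ and $J$. Let
$\dot X$ and $x^2$, $x\ge0$, be the densities of the drift and the bracket of
$X$ given by It\^o's formula on this set. Put $w=v/\delta$ and
$y=\theta\sqrt\vp\,u$. The Kunita--Watanabe inequality gives
$\dot X\ge b(X)-xl$, and so by (\ref{hyp})
\begin{equation}\label{X}
\begin{aligned}
\dot X+\Delta/\delta\ge{}&2a(a-\kappa)y^2+(\Lambda-C-2aC\theta\vp)\rho^2\\
&-\tfrac12w^2-2aC\theta^2\vp uv-Cx(\rho+\theta u+\theta v).
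\end{aligned}
\end{equation}
From the martingale part of $X$ we see that
$w\le x+|\vp_s|u\le x+2a\sqrt\vp\,y$. Also $v\le\|\delta\|_\infty w$. Since
$\theta^2\vp\le\eta_1\le1$, it follows that
\begin{gather*}
w^2+\theta^2\vp uv\le C_1(x^2+xy+\eta_1y^2),\\
x\theta u=xy/\sqrt\vp,\qquad x\theta v\le C_1(x^2/\vp+xy),\qquad
x\rho\le x^2+\rho^2.
\end{gather*}
Hence the right side of (\ref{X}) is at least
$$\big(2a(a-\kappa)-C_2\eta_1\big)y^2+(\Lambda-C_2)\rho^2
-C_2\big(xy/\sqrt\vp+x^2/\vp\big),$$
where $C_1$ and $C_2$ do not depend on $\eta,\eta_1,\Lambda$. Choose
$\Lambda=C_2$ and $\eta_1$ with $C_2\eta_1\le a(a-\kappa)$. Young's inequality
now yields
\begin{equation}\label{X2}
\dot X+\Delta/\delta\ge-C_3x^2/\vp\ge-\tfrac12px^2,\qquad
p=\max(1,2C_3/\eta)\,e^{2c\theta}.
\end{equation}

Let $G(s)=e^s-1-s-s^2/2$ for $s\ge0$ and $G(s)=0$ for $s<0$. Then $G\in C^2$,
$0\le G\le G'\le G''\le e^s$ and $G(2)>1$. Define
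$$U=G(pX)\ \text{ on }\{\delta>0\},\qquad U=0\ \text{ on }\{\delta\le0\}.$$
This is a $C^2$ function of $(\theta,\delta,S,A)$, since it vanishes in a
neighbourhood of $\{\delta\le0\}$. Increasing $\theta$ or $\delta$ from their
current values cannot decrease $U$. Indeed, this is trivial if $U=0$, and
otherwise $p$ and $X$ are positive and do not decrease. With $\theta$ and $J$
frozen, the drift density of $U$ on $\{\delta>0\}$ is, by (\ref{X2}),
$$pG'(pX)\dot X+\tfrac12p^2G''(pX)x^2\ge-\frac p\delta e^{pX}\Delta.$$
Moreover, for a suitable $\lambda$,
$$\frac p\delta e^{pX}\le p\,\delta^{p-1}\ve^{-p}e^{p(4+\Lambda A)}
\le e^{\lambda\Phi^c}.$$
Thus $1_{\{\delta\ge\ve\}}\le U\le e^{\lambda\Phi^c}\delta^+$. We may assume
that the right side of (\ref{est}) is finite. Then on $[0,\tau]$ the process
$U+\int e^{\lambda\Phi^c}\Delta\,d\mu$ is the sum of a local martingale and a
nondecreasing process, and $U$ is bounded. Localization and optional stopping
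give (\ref{est}). \qed

\medskip
{\bf Lemma 2.} {\it Assume C1). Let $Y$ be a subsolution, $Y'$ a bounded
solution and $y_0\in\mathbb R$. Then $\delta=Y-Y'$ and $S=Y'-y_0$ satisfy
(\ref{hyp}) for a suitable $L$, with $\Delta=0$ and with constants depending
only on $C$ and a bound for $\|Y'\|_\infty$. Under C3) one can take
$\kappa=1$.

If instead $Y,Y'$ are bounded solutions for generators $(f_1,g)$, $(f_2,g)$
with $|f_i-f|\le\ve_0(r^2+|z|^2)$, $\ve_0\le1$, then the first assertion holds
with $\Delta\,d\mu=\ve_0\,d(2A+\la m\ra+\la m'\ra)$.}

{\it Proof.} Put $z=\sigma^*Z$, $z'=\sigma^*Z'$ and
$\mu=K+\la m\ra+\la m'\ra$. By C1) there is a predictable vector $\beta$ with
$$f(t,Y',z)-f(t,Y',z')=\beta^*(z-z'),\qquad
|\beta|\le C(r+\theta|z|+\theta|z'|).$$
Under C3) we take $\beta=\int_0^1f_z(t,Y',z'+s(z-z'))ds$. Let
$$L=\int\beta^*\sigma^{-1}dM+\int g\,d(N+N').$$
The bound for $l$ is immediate. Since
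$\la N\ra-\la N'\ra=\la N-N',N+N'\ra$, we have
\begin{align*}
b(\delta)d\mu&=\big(f(t,Y',z)-f(t,Y,z)\big)dK,\\
b(S)d\mu&=\big(\beta^*z'-f(t,Y',z')\big)dK+g\,d\la N'\ra+g\,d\la N-N',N'\ra.
\end{align*}
Now (\ref{hyp}) follows from C1) and the Kunita--Watanabe inequality. Under
C3) we have $|\beta-f_z(t,Y',z')|\le\theta|z-z'|$, and Taylor's formula at
$z'$ gives
$$|\beta^*z'-f(t,Y',z')|\le\theta|z'|^2+\theta|z'||z-z'|+|f(t,Y',0)|.$$
Together with $|g|\le\theta$ and $u^2d\mu=|z'|^2dK+d\la N'\ra$ this gives
$\kappa=1$. Finally, replacing $f$ by $f_1,f_2$ changes $b(\delta)$ by at most
$\Delta$ and $b(S)$ by at most $\rho^2+u^2$. \qed

\medskip
{\bf Corollary 2.} {\it Assume C1) and let $\tau\in\ct$. If $Y$ is a
subsolution and $Y'$ a bounded solution on $[0,\tau]$, and
$Y_\tau\le Y'_\tau$, then $Y\le Y'$ on $[0,\tau]$. The symmetric statement
holds for supersolutions.}

{\it Proof.} The right side of (\ref{est}) vanishes. For supersolutions,
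change the signs of the processes and use the generator $(-f(t,-y,-z),-g)$.
\qed

\section{Existence of a bounded solution}

{\bf Lemma 3.} {\it Assume C1) and let $\tau\in\ct$. Let $Y^j$ be uniformly
bounded solutions on $[0,\tau]$ for generators $(f_j,g)$, where
$|f_j-f|\le\ve_j(r^2+|z|^2)$ and $\ve_j\to0$. If $Y^j_\tau$ converges a.s.,
then $Y^j$ converges uniformly in probability to a bounded solution on
$[0,\tau]$ for the generator $(f,g)$.}

{\it Proof.} On $[0,\tau]$ the variation of the drift of $Y^j$ is dominated by
$C_1d(A+\la m^j\ra)$, with $C_1$ independent of $j$. It\^o's formula for
$\exp(4C_1Y^j)$ shows that the martingales $m^j$ are bounded in BMO. In
particular $\sup_jE\la m^j\ra_\tau<\infty$.

Apply Lemmas 1 and 2 to $\delta=Y^i-Y^j$ and
$\nu=\inf\{t:\delta_t\ge\ve\}\wedge\tau$. We find that
$\sup_{t\le\tau}|\delta_t|\to0$ in probability as $i,j\to\infty$. The bracket
of $\delta$ and the variation of its drift are bounded in probability.
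Therefore
$$\la m^i-m^j\ra_\tau=\delta_\tau^2-\delta_0^2-2\int_0^\tau\delta\,d\delta
\longrightarrow0$$
in probability. Hence there is a local martingale $m=Z\cdot M+N$ with
$\la m^j-m\ra_\tau\to0$ in probability. By C1) and the Cauchy--Schwarz
inequality we can pass to the limit in every term of the equation. \qed

\medskip
{\bf Proposition 1.} {\it Assume C1) and C2). Let
$R\ge\max(R_0,\|\xi\|_\infty)$ and
$$B_t=R\exp\Big(\Big\|\int_0^Tk\,dK\Big\|_\infty-\int_0^tk\,dK\Big).$$
Then (\ref{eq}) has a solution $Y$ with $|Y|\le B$ which dominates every
subsolution $\hat Y$ such that $\hat Y\le R$ and $\hat Y_T\le\xi$.}

{\it Proof.} By C2), $B$ is a supersolution and $-B$ is a subsolution.

We first solve the equation on $[0,\tau]$, $\tau\in\ct$, with a terminal value
$\zeta\in L^\infty({\cal F}_\tau)$. Replacing $r^2$ by $r^2+e^{-K}$, we may
assume in this step that $r>0$. Next replace $K$, $M$, $\sigma$, $f$ by $A$,
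$\int r\sigma^{-1}dM$, $I$, $r^{-2}f(t,y,rz)$. This gives an equivalent
equation in which $r=1$, and $K_\tau$ and $\theta_\tau$ are bounded.

Let $[z]=(1+|z|^2)^{1/2}$, let $\phi$ be a smooth probability density supported
in the unit ball, and for $0<\ve\le1$ put
$$f_\ve(t,y,z)=\int f\big(t,y+\ve y',z+\ve[z]z'\big)\phi(y',z')\,dy'dz'.$$
The values of $f$ that are averaged differ from $f(t,y,z)$ by at most
$C_1\ve[z]^2$, so $|f_\ve-f|\le C_1\ve[z]^2$. After a change of variables the
derivatives fall on the kernel. It has mass one, and each derivative in $z$
contributes a factor $O(1/[z])$. For fixed $\ve$ we thus get
$\partial_zf_\ve=O([z])$ and $\partial_z^2f_\ve=O(1)$. The function
$\partial_yf_\ve$ is the same average of the bounded function $\partial_yf$,
so it is bounded together with its first derivatives.

The theorem quoted in Remark 1 gives a bounded solution $Y^\ve$ for
$(f_\ve,g,\zeta)$. We have $|f_\ve(t,y,0)|\le C_2(1+|y|)$ uniformly in $\ve$.
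Corollary 2, applied to $f_\ve$, therefore gives
$$|Y^\ve_t|\le(1+\|\zeta\|_\infty)\exp\big(2C_2(\|K_\tau\|_\infty-K_t)\big).$$
Lemma 3 now provides a bounded solution for $(f,g,\zeta)$.

Let $\tau_j=\inf\{t:\theta_t+A_t>\theta_0+j\}\wedge T$. By left continuity
$\tau_j\in\ct$, and a.s.\ $\tau_j=T$ for large $j$. Let $Y^j$ be the solution on
$[0,\tau_j]$ with terminal value
$\xi1_{\{\tau_j=T\}}+B_{\tau_j}1_{\{\tau_j<T\}}$. Corollary 2 gives
$|Y^j|\le B$ and $\hat Y\le Y^j$, and then $Y^{j+1}\le Y^j$, on $[0,\tau_j]$.
By Lemma 3, $Y=\lim Y^j$ solves the equation on each $[0,\tau_i]$. It is the
required solution. \qed

\medskip
Next we show that existence requires $\theta$ to be bounded along paths. For a
predictable $\theta\ge1$, not necessarily increasing, let $\bar\theta_t$ be the
maximum of $1$ and the $dK$-essential supremum of $\theta$ on $[0,t]$. This
process is adapted, nondecreasing and left continuous, and
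$\theta\le\bar\theta$ holds $dK$-a.e.

\medskip
{\bf Proposition 2.} {\it If $P(\bar\theta_T=\infty)>0$, there are a
predictable $g$ with $|g|\le\theta$ and $\xi$ with $|\xi|\le1$ such that
(\ref{eq}) with $f=g|z|^2$ has no bounded solution. Consequently, if $M$ has
the predictable representation property, assertion a) of Theorem 1 holds if
and only if $\bar\theta_T<\infty$ a.s.}

{\it Proof.} The second statement follows from the first and from
Proposition 1 applied with $\bar\theta$, since in that case $N=0$.

Let $s_j=\inf\{t:\bar\theta_t>j\}\wedge T$ and $s=\lim s_j$. Suppose first that
$\Omega_0=\{s_j<s\text{ for all }j\}$ has positive probability. On $\Omega_0$,
$\theta$ is essentially unbounded on every $(s_j,s]$, and we put
$I_k=(s_{j_k},s_{j_{k+1}}]$. In the opposite case let
$\Omega_0=\{\bar\theta_T=\infty\}$. On this event $\theta$ is a.s.\ essentially
unbounded on every $(s,s+\ve]$, and we put
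$I_k=(s+\ve_{k+1},s+\ve_k]\cap[0,T]$. Let $\Gamma_k=I_k\cap\{\theta>k\}$ and
$$a_k=\inf\Big\{t:\int_0^t1_{\Gamma_k}dK>0\Big\},\qquad E_k=\{a_k<\infty\}.$$
The intervals $I_k$ are disjoint and shrink to $s$. If $j_k\uparrow\infty$ or
$\ve_k\downarrow0$ fast enough, then $P(\Omega_0\setminus E_k)\to0$.

Let $V$ be the first component of $\int\sigma^{-1}dM$, so that $\la V\ra=K$. For
$k\ge2$ put $L^k=\lambda_k1_{\Gamma_k}\cdot V$ and $D^k=\ex(L^k)$. Let $b_k$ be
the exit time of $D^k$ from $(1/k,k^2)$, or the right end of $I_k$ if this is
earlier. On $E_k$ we have $D^k_T\to0$ as $\lambda_k\to\infty$. So we can choose
the constant $\lambda_k$ such that
$P(E_k,\ 1/k<D^k_{b_k}<k^2)\le k^{-3}$. For $F_k=\{D^k_{b_k}=k^2\}$ we then
have
\begin{equation}\label{Fk}
P(F_k)\le k^{-2},\qquad E(D^k_{b_k};\ E_k\setminus F_k)\le2/k.
\end{equation}
Keep only the indices $k\ge k_0$, where $\sum_{k\ge k_0}k^{-2}<P(\Omega_0)$.
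Almost surely finitely many $F_k$ occur. Let $\eta$ be the smallest of the
corresponding times $b_k$, and let $\xi=(-1)^k$ for the index at which it is
attained. If no $F_k$ occurs, put $\eta=\infty$ and $\xi=0$. Let $g=(-1)^kk$ on
$\Gamma_k\cap[0,\eta]$, and $g=0$ elsewhere.

Suppose that $Y$ is a bounded solution. After $\eta$ it is a martingale, so
$Y_\eta=\xi$ on $\{\eta<\infty\}$. Let $k$ be even and
$G_k=E_k\cap\{\eta>a_k,\ Y_{a_k}\le1/2\}\in{\cal F}_{a_k}$. On $G_k$ we have
$\eta\ge b_k$, and on $(a_k,b_k]$ the bounded process
$D^k\big(Y-\frac1{2k}\log D^k\big)$ has the drift
$$-D^k\Big(k1_{\Gamma_k}d\la m\ra-d\la m,L^k\ra+\frac1{4k}d\la L^k\ra\Big)\le0.$$
Since $D^k_{a_k}=1$, and $Y_{b_k}=1$ on $G_k\cap F_k$, we obtain from
(\ref{Fk})
$$\frac12P(G_k)\ge E(Y_{a_k};G_k)\ge\Big(1-\frac{\log k}k\Big)P(G_k)
-\frac2k(1+\|Y\|_\infty).$$
Hence $P(G_k)\to0$ along even $k$. By continuity, $Y_s\ge1/2$ a.s.\ on
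$\Omega_0\cap\{\eta=\infty\}$. In the same way odd indices give $Y_s\le-1/2$
there. This event has positive probability, a contradiction. \qed

\section{Comparison of solutions}

{\bf Theorem 3.} {\it Assume C1). Let $Y$ be a subsolution and $Y'$ a bounded
solution with $Y_T\le Y'_T$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $R_*=\infty$;
\item[(ii)] C3) is satisfied, and $|Y'-y_0|\le R$ on $\{Y>Y'\}$ for some
constants $y_0$ and $0\le R<R_*$.
\end{itemize}
Then $Y\le Y'$. The symmetric statement holds for supersolutions.}

In particular, $Y$ may be any bounded solution for a generator
$(\tilde f,\tilde g)$ with $\tilde f\le f$ and $\tilde g\le g$.

{\it Proof.} In case (i) take $y_0=0$ and $R=\|Y'\|_\infty$. In both cases
Lemma 2 allows us to apply Lemma 1 to $\delta=Y-Y'$ with some $c$ such that
$\kappa R<c<R_*$. For $\tau\in\ct$ we have $\delta_\tau^+=0$ on $\{\tau=T\}$.
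Taking $\nu=t\wedge\tau$ we get
$$P(\delta_t\ge\ve)\le P(\tau<T)+P(\delta_\nu\ge\ve)
\le(1+\|\delta\|_\infty)E\big(e^{\lambda\Phi^c_\tau};\ \tau<T\big).$$
By (\ref{N}) the infimum of the right side over $\tau$ is zero. Since $t$ and
$\ve$ are arbitrary and $\delta$ is left continuous, $\delta\le0$. \qed

\medskip
{\bf Corollary 3.} {\it Assertion c) of Theorem 1 holds.}

{\it Proof.} The first statement follows from case (ii). For the second we may
assume that $0<R_*<\infty$. Let $Y,Y'$ be solutions bounded by $R_*$. By C1),
$Y-\ve e^{-CA}$ is a subsolution for each $\ve>0$. Where it exceeds $Y'$, we
have
$$-R_*\le Y'\le R_*-\ve e^{-C\|A_T\|_\infty}.$$
So case (ii) applies and $Y-\ve e^{-CA}\le Y'$. Let $\ve\to0$ and interchange
$Y$ and $Y'$. \qed

\section{Non-uniqueness above the threshold}

{\bf Lemma 4.} {\it If (\ref{N}) fails, there are $\lambda>0$ and a nonnegative
local martingale $D$ such that $D_0$ is the indicator of an event of positive
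probability, $D_T=0$ and $D\le\exp(\lambda\Phi^c)$.}

{\it Proof.} Let $\Psi=\lambda\Phi^c$, where $\lambda$ is such that the infimum
in (\ref{N}) equals $\gamma>0$. For $j\ge0$ put
$\tau_j=\inf\{t:\Psi_t>\Psi_0+j\}\wedge T$ and $O_j=e^j1_{\{\tau_j<T\}}$.
Define
$$V^i_i=O_i,\qquad
V^i_j=\min\big(O_j,E(V^i_{j+1}|{\cal F}_{\tau_j})\big),\quad0\le j<i.$$
If $\nu$ is the first index with $V^i_\nu=O_\nu$, then $EV^i_0=EO_\nu$. Since
$\tau_\nu\in\ct$ and $\Psi_{\tau_\nu}\le\Psi_0+\nu$, we get
$EV^i_0\ge\gamma e^{-\Psi_0}$. As $i\to\infty$ the variables $V^i_j$ decrease to
limits $V_j$, and
$$EV_0>0,\qquad0\le V_j\le O_j,\qquad V_j\le E(V_{j+1}|{\cal F}_{\tau_j}).$$
Put $D^{(0)}=V_0$ and
$D^{(j+1)}=D^{(j)}V_{j+1}/E(V_{j+1}|{\cal F}_{\tau_j})$, with $0/0=0$. By
induction $D^{(j)}\le V_j$, and $(D^{(j)})$ is a martingale for
$({\cal F}_{\tau_j})$. The formula $D_t=E(D^{(j)}|{\cal F}_t)$, $t\le\tau_j$,
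therefore defines a local martingale with $ED_0>0$ and $D_T=0$. We have $D\le1$
on $[0,\tau_0]$ and $D\le e^{j+1}\le e^{\Psi+1}$ on $(\tau_j,\tau_{j+1}]$. It
remains to multiply $D$ by $D_0^{-1}1_{\{D_0>\ve\}}$ with a small $\ve>0$ and to
enlarge $\lambda$. \qed

\medskip
{\bf Proposition 3.} {\it Assertion d) of Theorem 1 holds.}

{\it Proof.} Choose $R_*<c<a<R$ and $0<h\le a$ with $a+4h\le R$. Let $D$ and
$\lambda$ be given by Lemma 4. We construct one solution from $\log D$, and then
a subsolution which has the same terminal value and starts above it.

{\it Step 1. The first solution.} On $\{D_0=1\}$, before the first zero
$T_0\le T$ of $D$, put
$$S_t=\int_0^t\frac{d\log D_s}{2\theta_s},\qquad\bar S_t=\max_{s\le t}S_s,\qquad
x_t=\bar S_t-S_t.$$
Integration by parts represents $S_t$ as the integral of $\log D$ against a
positive measure on $[0,t]$ of mass at most $1/2$, with an atom $1/(2\theta_t)$
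at $t$. Hence
\begin{equation}\label{S}
\bar S_t\le\tfrac12\lambda e^{2c\theta_t}(1+A_t),
\end{equation}
and $S_t\to-\infty$ as $t\uparrow T_0$. So $x$ reaches the level $a+h$ before
$T_0$. We stop $S$ at that time, and put $S=0$ on $\{D_0=0\}$. If $L$ is the
martingale part of $S$, then $dS=dL-\theta\,d\la L\ra$.

Define
$$\ve_t=(-1)^{\lfloor\bar S_t/h\rfloor},\qquad g=\ve\theta,\qquad
Y=\int\ve\,dS,\qquad m=\int\ve\,dL.$$
Then $dY=dm-g\,d\la m\ra$. While $\lfloor\bar S/h\rfloor=j$, we have $Y=S-jh$ if
$j$ is even and $Y=h-(S-jh)$ if $j$ is odd. At these times
$-a-h\le S-jh\le h$, and so
\begin{equation}\label{Yb}
-a-h\le Y\le a+2h.
\end{equation}

{\it Step 2. An auxiliary function.} For $\theta\ge1$ and $0\le x\le a+h$ let
$$q(\theta,x)=\frac1{1+e^{-2\theta(x-a)}},\qquad
\psi(\theta,x)=\int_x^{a+h}q(\theta,y)dy.$$
Then $\psi_x=-q$, $\psi_{xx}=-2\theta q(1-q)$ and
$q(\theta,0)\le e^{-2a\theta}$. Since $q(\theta,a+s)+q(\theta,a-s)=1$, we have
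$\psi\ge h$ for $x\le a-h$. The function $q_\theta(\theta,a+s)$ is odd in $s$
and lies between $0$ and $2se^{-2\theta s}$ for $s\ge0$. Therefore
$\psi_\theta\ge0$ for $x\ge a-h$, while for $x<a-h$
$$\psi_\theta\ge-\int_h^\infty2se^{-2\theta s}ds\ge-2e^{-h\theta}
\ge-\frac2he^{-h\theta}\psi.$$
Thus $\omega(\theta)\psi(\theta,x)$ is nondecreasing in $\theta$, where
$\omega(\theta)=\exp(-2h^{-2}e^{-h\theta})\le1$.

{\it Step 3. The subsolution.} Put
$H_t=h^{-1}\int_0^te^{-2a\theta_s}d\bar S_s$. Fix $t$ and write
$\alpha=\lambda(1+A_t)/2$. By (\ref{S}) we have
$e^{-2a\theta_s}\le\min(1,(\alpha/\bar S_s)^{a/c})$ for $s\le t$. Hence
$$H_t\le\frac1h\int_0^\infty\min\big(1,(\alpha/y)^{a/c}\big)dy=\Lambda(1+A_t),
\qquad\Lambda=\frac{\lambda a}{2h(a-c)}.$$
Define
$$\pi_t=D_0\frac h{a+h}\,\omega(\theta_t)e^{H_t-\Lambda(1+A_t)},\qquad
\delta_t=\pi_t\psi(\theta_t,x_t).$$
Then $0\le\pi\le1$, $0\le\delta\le h$, $\delta_T=0$, and $\delta_0>0$ on
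$\{D_0=1\}$. By Step 2 we may freeze $\theta$ in It\^o's formula, which gives
$$d\delta\ge\pi q\,dL-\theta\pi q(2-q)d\la L\ra-\Lambda\delta\,dA
+\pi(\psi\,dH-q\,d\bar S).$$
The last term is nonnegative, because $d\bar S$ is carried by $\{x=0\}$, where
$\psi\ge h$ and $q\le e^{-2a\theta}$. The martingale part of $\hat Y=Y+\delta$ is
$\hat m=\int(\ve+\pi q)dL$, and
$$g\,d\la\hat m\ra-g\,d\la m\ra=\theta(2\pi q+\ve\pi^2q^2)d\la L\ra
\ge\theta\pi q(2-q)d\la L\ra.$$
Consequently
\begin{equation}\label{sub}
d\hat Y\ge d\hat m-g\,d\la\hat m\ra-\Lambda(\hat Y-Y)dA.
\end{equation}

{\it Step 4. The second solution.} Let $\chi$ be a smooth function supported in
$[-h,2h]$ with $\chi(s)=\Lambda s$ on $[0,h]$. Put
$$f(t,y,z)=g_t|z|^2+r_t^2\chi(y-Y_t),\qquad\xi=Y_T.$$
Conditions C1) and C3) hold. By (\ref{Yb}), C2) holds with $R_0=R$ and $k=0$.
After the Kunita--Watanabe decomposition of $m$ and $\hat m$, we see that $Y$
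solves (\ref{eq}) and, by (\ref{sub}), that $\hat Y$ is a subsolution. Both are
bounded by $R$, and $\hat Y_T=\xi$. Proposition 1 gives a solution $Y'$ with
$|Y'|\le R$ and $Y'\ge\hat Y$. In particular $Y'_0>Y_0$ on $\{D_0=1\}$.

If $A_T$ is bounded, replace $A_t$ by $\|A_T\|_\infty$ in the definition of
$\pi$. The last term of (\ref{sub}) then disappears and we can take $\chi=0$.
\qed

\medskip
{\it Proof of Theorem 1 and Corollary 1.} Assertions a), c) and d) are
Proposition 1, Corollary 3 and Proposition 3. Assertion b) follows from
Theorem 3(i) and from d).

In Corollary 1 condition C2) is trivially satisfied, and the necessity of
$R\le R_*$ follows from d). Suppose that $0<R\le R_*$. The constants $\pm R$ are
solutions with terminal values $\pm R$. By Theorem 3(ii), used with radius zero,
every bounded solution with $\|\xi\|_\infty\le R$ lies between them. It remains
to apply c). \qed

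\section{Computation of the threshold}

{\bf Proposition 4.} {\it If $\theta_T$ is bounded and $A_T$ has exponential
moments of all orders, then $R_*=\infty$. If $A_T$ is bounded, then
\begin{equation}\label{law}
R_*\ge\limsup_{x\to\infty}\frac1{2x}\log\log\frac1{P(\theta_T>x)}.
\end{equation}
For every law on $[1,\infty)$ there is an increasing process $\theta$ on the
Wiener space such that $\theta_T$ has this law and, with $r=0$, equality holds
in (\ref{law}).}

{\it Proof.} For the first statement use $\tau=\inf\{t:A_t>x\}\wedge T$ in
(\ref{N}) and let $x\to\infty$. For the second use
$\tau=\inf\{t:\theta_t>x\}\wedge T$ with $x\ge\theta_0$. The expectation in
(\ref{N}) is then at most
$$\exp\big(\lambda(1+\|A_T\|_\infty)e^{2cx}\big)P(\theta_T>x).$$
Its lower limit is zero when $c$ is less than the right side of (\ref{law}).

For the last statement let $T=1$ and $D=\ex(\int(1-t)^{-1/2}dW^1_t)$, extended
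by $D_1=0$. Let $\bar D$ be its running maximum. By optional stopping,
$1/\bar D_1$ is uniform on $(0,1)$. Let $F$ be the given distribution function,
and put
$$\theta_t=\inf\{x\ge1:F(x)\ge1-1/\bar D_t\}.$$
This is an increasing process, $\theta_1$ has the law $F$, and
$1-F(\theta_t)\le1/\bar D_t$. If $c$ exceeds the right side of (\ref{law}), then
$1-F(x)\ge\exp(-\lambda e^{2cx})$ for some $\lambda$ and all $x\ge1$. Hence
$D\le\exp(\lambda\Phi^c)$, and
$1=ED_\tau\le E(e^{\lambda\Phi^c_\tau};\tau<T)$ for every $\tau\in\ct$. So
$R_*\le c$. \qed

\medskip
{\it Proof of Theorem 2.} Put $\gamma_c(x)=e^{-c\Theta(x)}/\varrho(x)$ and
$I(c)=\int_0^\infty\gamma_c(x)dx$. The function $\gamma_c$ is nonincreasing and
at most $1$. We apply Theorem 1 to majorants and to minorants of the
coefficients.

{\it Step 1. Majorants.} Let $X=(1+|W|^2)^{1/2}$ and let $\bar X$ be its running
maximum. In this step we replace $\theta,r$ by $\Theta(\bar X),\varrho(\bar X)$.
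This preserves C1)--C3). It also preserves the boundedness of $A_T$, which is
equivalent to that of $\varrho$. All the existence and uniqueness statements
will follow once we show that $R_*\ge R_W$ for the new coefficients.

Let $0<c<c'<R_W$, and suppose that (\ref{N}) fails for $c$. Take $D$ from
Lemma 4; here $D_0=1$. For $x>1$ let $\tau=\inf\{t:X_t=x\}\wedge T\in\ct$ and
$dQ=D_\tau dP$. Then $Q$ is a probability measure and $Q(\tau<T)=1$. Under $Q$
the process $D$ is positive on $[0,\tau]$, and we write $dD=D\beta^*dW$ there.
By Girsanov's theorem for absolutely continuous measures,
$W'=W-\int_0^{\cdot\wedge\tau}\beta\,dt$ is a $Q$-Brownian motion, and
$d\log D=\beta^*dW'+\frac12|\beta|^2dt$.

Put $h_t=\gamma_{c'}(\bar X_t)$. Since $h$ is nonincreasing and
$\lambda\Phi^c-\log D\ge0$, integration by parts gives, for $t\le\tau$,
$$\int_0^th^2d\log D\le\lambda h_0^2\Phi^c_0+\lambda\int_0^th^2d\Phi^c.$$
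As $1+A_t\le(1+T)r_t^2$, we have
$h^2d\Phi^c\le dt+2c(1+T)e^{-2(c'-c)\theta}d\theta$. So the right side is
bounded by a constant $C_1$ independent of $x$. After localization we obtain
$$E^Q\int_0^\tau h^2|\beta|^2dt\le2C_1.$$
The measure $dh$ is carried by $\{X=\bar X\}$, and $X_\tau=\bar X_\tau=x$ under
$Q$. Another integration by parts therefore gives the Az\'ema--Yor identity
$\int_0^\tau h\,dX=\int_1^x\gamma_{c'}(y)dy$. The function $(1+|w|^2)^{1/2}$ has
gradient of norm at most $1$ and Laplacian at most $n$. Taking expectations
under $Q$, we get
$$\int_1^x\gamma_{c'}(y)dy\le nT/2+(2C_1T)^{1/2}.$$
For large $x$ this contradicts $I(c')=\infty$.

{\it Step 2. Minorants.} Let $\bar W_t=\max_{s\le t}|W_s|$ and
$$T'=\inf\{t:\bar W_t-|W_t|\ge3\}\wedge T,\qquad V=(\bar W-3)^+.$$
We now take the horizon $T'$ and the coefficients $\Theta(V),\varrho(V)$. On
$[0,T']$ they do not exceed the original ones. We show that $R_*\le R_W$ for
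them.

Let $c>R_W$, so that $I(c)<\infty$, and fix $a>(4+I(c))/T$. Put
$\beta=a/\gamma_c(V)$ and $L=\int\beta\,dW^1$. Then $\la L\ra\le a^2\Phi^c$. For
$\tau\in\ct$ let $dQ=\ex_\tau(L)dP$ and $y_t=\int_0^{t\wedge\tau}\beta\,ds$.
Under $Q$ the process $W'=W-(y,0,\dots,0)^*$ is a Brownian motion on $[0,T]$.
So the event $\{\max_{t\le T}|W'_t|\le1\}$ has a $Q$-probability $p_0>0$ which
does not depend on $\tau$. On this event
$$y_t-1\le|W_t|\le\bar W_t\le y_t+1.$$
Hence $T'=T$ and $\gamma_c((y_t-4)^+)dy_t\ge a\,dt$ on $[0,\tau]$. Integrating,
we find $a\tau\le4+I(c)$, so that $\tau<T'$. Since
$\ex(L)^2=\ex(2L)e^{\la L\ra}$, the Cauchy--Schwarz inequality yields
$$p_0^2\le\big(E(\ex_\tau(L);\tau<T')\big)^2
\le E\big(e^{a^2\Phi^c_\tau};\ \tau<T'\big).$$
Thus (\ref{N}) fails for every $c>R_W$.

For $R>R_W$, Proposition 3 now gives two solutions on $[0,T']$ bounded by $R$.
We put $f=g=0$ on $(T',T]$ and keep both solutions constant there. This proves
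the non-uniqueness statements. \qed

\end{document}
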